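\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\renewcommand{\SS}{\mathcal S}
\newcommand{\bH}{\mathbf H}
\renewcommand{\d}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\nab}{\nabla}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Skew mean curvature flow]{An energy proof of small data local well-posedness for the skew mean curvature flow in $d\geq4$ dimensions}
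\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Tataru proved that the skew mean curvature flow in dimension $d\ge4$ is locally well-posed near a plane, for mean curvature in $H^s$ with $s>d/2$. We give a short proof, which treats the manifold as a graph and uses only integer order energy estimates and interpolation. We then deduce their formulation in the harmonic/Coulomb gauge, including its local energy bounds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The skew mean curvature flow (SMCF) moves a submanifold of codimension two by its mean curvature vector, turned through a right angle. It is a quasilinear Schr\"odinger equation. The purpose of this article is to give an elementary proof of the low regularity well-posedness theorem of Huang and Tataru \cite{HT1}.

\subsection{The (SMCF) equations}
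Let $F(t):\R^d\to\R^{d+2}$ be a family of immersions, with induced metric $g$ and mean curvature $\bH$. Let $J$ be the positive rotation by $\pi/2$ in the normal planes. The flow is
\begin{equation}\label{smcf}
(\d_tF)^\perp=J\bH,\qquad F(0)=F_0 .
\end{equation}

For $d=1$ this describes vortex filaments. In higher dimension, smooth compact solutions were constructed by Song--Sun \cite{SS} and Song \cite{So}, and smooth graphs were studied by Li \cite{Li}. Rough data were first treated in \cite{HT1}. Huang and Tataru then reached $d\geq2$ \cite{HT2} and large data \cite{HT3}. Global solutions were obtained by Huang--Li--Tataru \cite{HLT}; for critical regularity see Shao--Zhang--Zhou \cite{SZZ1} and the references there. Ifrim--Tataru \cite{IT} treat general cubic quasilinear Schr\"odinger equations by bilinear dispersive estimates. We use none of these theorems.

\subsection{Scaling and function spaces}
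The flow is invariant under $F\mapsto \mu^{-1}F(\mu^2t,\mu x)$, so $\dot H^{d/2-1}$ is critical for the curvature. We fix throughout
\[
d\ge4,\qquad s>d/2,\qquad 2^*=2d/(d-2).
\]
Thus $s>2$ and $2^*\le 4\le d$, and curvature in $H^s$ is bounded. For the height function of a graph we set
\[
\|u\|_\si=\|\d^2u\|_{H^\si},\qquad K(u)=\|\d u\|_{L^\infty}+\|\d^2u\|_{L^\infty}.
\]
For $\si\ge0$, let $\HH^\si$ consist of the functions with $\|u\|_\si<\infty$ and $\d u\in L^{2^*}$, and let $\HH^\infty=\bigcap\HH^\si$. We do not ask $u$ itself to decay. The Laplacian identifies $\HH^\si$ modulo constants with $H^\si$, and $K(u)\les\|u\|_s$.

\subsection{The main result}

\begin{thm}[Huang--Tataru]\label{t:main}
There is $\ep_0>0$ with the following property. Let $F_0:\R^d\to\R^{d+2}$ be a $C^2$ immersion whose metric $g_0$ tends to $I$ at infinity, and assume that
\[
\|\d g_0\|_{H^s}+\|\bH_0\|_{H^s}\le\ep_0 .
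\]
Then, after a rotation, $F_0$ parametrizes the graph of some $u_0\in\HH^s$ with $\|u_0\|_s\les\ep_0$, and \eqref{smcf} is well-posed on $[0,1]$ in the graph gauge.
\end{thm}

Well-posedness comprises existence, uniqueness, continuous dependence, weak Lipschitz dependence and propagation of regularity; see Theorem~\ref{t:graph}. This gives \cite[Theorem 1.2]{HT1}, where $\d g_0$ is taken small in $H^{s+1}$. The second formulation \cite[Theorem 2.7]{HT1} measures the curvature in harmonic coordinates and a Coulomb frame. We recover it in Theorems~\ref{t:gauge} and~\ref{t:LE}.

The ingredients have the following origins. The covariant energy estimates are those of \cite{SS,So}. The closest earlier proof is \cite{HT3}, which already combines them with an $L^2$ bound for normal variations and with interpolation, and which proves uniqueness for $C^2$ solutions. Measuring the difference of two graphs at their midpoint appears, for surfaces and in a sharper form, in Shao--Zhang--Zhou \cite[Lemma 4.4]{SZZ2}. Our interpolation lemma is a version of the Bona--Smith argument \cite{BS}, in the abstract form of \cite{ABITZ}. We prove each of these in the form needed.

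The simplification is that the whole argument closes at the level of the height function. The proof of Theorem~\ref{t:main} needs neither the elliptic system, local energy spaces and reconstruction step of \cite{HT1}, nor the heat gauge, intrinsic fractional spaces and time discretization of \cite{HT3}. Even in the harmonic/Coulomb gauge, no constraint has to be propagated.

\subsection{An overview of the paper}
Section~\ref{s:gauge} contains the graph equation and the one geometric computation we need. Section~\ref{s:spaces} collects product and interpolation bounds, and Section~\ref{s:data} writes the initial manifold as a graph. The energy estimates are in Section~\ref{s:energy}, and Section~\ref{s:lwp} completes the proof of Theorem~\ref{t:main}.

The last two sections are consequences. In Section~\ref{s:coulomb} we change gauge at fixed time. In Section~\ref{s:LE} we show that the solutions already constructed obey the space-time bounds of \cite{HT1}.

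\section{The differentiated equations and the gauge choice}\label{s:gauge}

\subsection{The graph gauge}
Let $F(x)=(x,u(x))$ with $u:\R^d\to\R^2$. For $v\in\R^2$ put $\hat v=(0,v)^\perp$. The map $v\mapsto\hat v$ is an isomorphism onto the normal plane, and we call $v$ the components of $\hat v$. In components, $g$, $J$ and the metric of the normal bundle are smooth functions of $\d u$. The second fundamental form $\La_{\al\be}=(\d^2_{\al\be}F)^\perp$ has components $\d^2_{\al\be}u$. Hence \eqref{smcf} becomes
\begin{equation}\label{graph}
\d_tu=N(u):=J(\d u)\,g^{\al\be}(\d u)\,\d^2_{\al\be}u .
\end{equation}

\subsection{The variation formulas}
We write $\nab$ for the covariant derivative of normal valued tensors, $\Delta_g=\nab^\al\nab_\al$, and $d\mu$ for the volume element. The symbol $*$ denotes contractions formed with the metrics and $J$.

Consider any smooth family of immersions, with normal velocity $\eta$. Reparametrize it so that $\d_tF=\eta$, and set $D_t\Theta=(\d_t\Theta)^\perp$ for normal valued tensors $\Theta$. Both $\nab$ and $D_t$ commute with $J$. We have $\d_\al\eta=\nab_\al\eta-(\eta\cdot\La_\al^\ga)\d_\ga F$. Differentiating $g_{\al\be}=\d_\al F\cdot\d_\be F$ and $\La_{\al\be}=\d^2_{\al\be}F-\Gamma^\ga_{\al\be}\d_\ga F$ therefore gives
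\begin{equation}\label{var}
\begin{gathered}
\d_tg_{\al\be}=-2\eta\cdot\La_{\al\be},\qquad
D_t\La_{\al\be}=\nab_\al\nab_\be\eta-(\eta\cdot\La_\be^\ga)\La_{\al\ga},\\
D_t\bH=\Delta_g\eta+(\eta\cdot\La^{\al\be})\La_{\al\be}.
\end{gathered}
\end{equation}

The next lemma differentiates the natural energies in the direction of the flow. It is a fixed time statement, in which $u$ need not solve any equation.

\begin{lemma}\label{l:geom}
Let $u\in\HH^\infty$ and $v\in H^\infty$. Along the family $(u+tN(u),\,v+tN'(u)v)$, both $\Theta=\La$ and $\Theta=\hat v$ satisfy, at $t=0$ and for every integer $k\ge0$,
\[
\Big|\frac d{dt}\int|\nab^k\Theta|^2d\mu\Big|\les_k\sum_{a+b+c=k}\int|\nab^a\La||\nab^b\La||\nab^c\Theta||\nab^k\Theta|\,d\mu .
\]
\end{lemma}

\begin{proof}
At $t=0$ we have $\eta=J\bH$. We claim that
\begin{equation}\label{cov}
D_t\nab^k\Theta=J\Delta_g\nab^k\Theta+\sum_{a+b+c=k}\nab^a\La*\nab^b\La*\nab^c\Theta .
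\end{equation}
This suffices, since $J\Delta_g$ is skew-adjoint and $\d_tg=\La*\La$.

Let $k=0$. By the Gauss and Ricci equations, the curvature of $\nab$ has the form $\La*\La$. The Codazzi equation then gives $\nab_\al\nab_\be\bH=\Delta_g\La_{\al\be}+\La*\La*\La$, so \eqref{var} proves the claim for $\La$.

For $\hat v$, let $u^\tau=u+\tau v$ and let $F(t,\tau)$ be the graph of $u^\tau+tN(u^\tau)$. Subtract spatial vector fields from $\d_t,\d_\tau$ to obtain fields $\mathbf X,\mathbf Y$ such that $\eta=\mathbf XF$ and $\xi=\mathbf YF$ are normal. At $\tau=0$, $\xi$ is the field $\Theta$ of the lemma. Since $[\mathbf X,\mathbf Y]$ is spatial, $\mathbf X\xi-\mathbf Y\eta$ is tangential. At $t=0$, \eqref{var} for the parameter $\tau$ now gives
\[
D_t\xi=D_\tau\eta=JD_\tau\bH=J\Delta_g\xi+\La*\La*\xi .
\]

Finally, for any tensor $\Theta$ both $[D_t,\nab]\Theta$ and $[\Delta_g,\nab]\Theta$ have the form $\La*\nab\La*\Theta+\La*\La*\nab\Theta$. For the first, note that $\d_t\Gamma=\nab(\La*\La)$ and that the normal curvature in the directions $(t,x_\al)$ is $\La*\nab\eta$. Induction on $k$ yields \eqref{cov}.
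\end{proof}

\subsection{The main result in the graph gauge}
A \emph{solution} is a function $u\in C([0,T];\HH^s)$ such that $u(t)=u_0+\int_0^tN(u)\,dt'$. It is \emph{regular} if it belongs to $C([0,T];\HH^\infty)$.

\begin{thm}\label{t:graph}
There is $\ep_0>0$ such that the following hold for data in $\HH^s$ with $\|u_0\|_s\le\ep_0$.
\begin{enumerate}
\item[(i)] Equation \eqref{graph} has a solution on $[0,1]$.
\item[(ii)] The solution is unique in $C([0,1];\HH^s)$.
\item[(iii)] The map $u_0\mapsto u$ is continuous from $\HH^s$ to $C([0,1];\HH^s)$.
\item[(iv)] Two such solutions satisfy
\[
\|(u-\tilde u)(t)\|_{L^2}\les\|u_0-\tilde u_0\|_{L^2},\qquad \|(u-\tilde u)(t)\|_0\les\|u_0-\tilde u_0\|_0 .
\]
\item[(v)] For every $\si\ge s$ we have $\|u(t)\|_\si\les_\si\|u_0\|_\si$.
\end{enumerate}
\end{thm}

\section{Function spaces and notations}\label{s:spaces}

We denote by $S_j$, $j\ge0$, the inhomogeneous Littlewood--Paley projections, and by $\RR$ any matrix of smooth Fourier multipliers homogeneous of degree zero. We use three textbook facts; see \cite[Chapter 2]{BCD}. The first is the product law
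\begin{equation}\label{prod}
H^a\cdot H^b\subset H^{a+b-s}\qquad(a,b\le s,\ a+b>0).
\end{equation}
The second is Moser's estimate. For smooth $c$ and $\si>d/2$, the map $(p,f)\mapsto c(p)f$ is smooth from $\{p\in L^{2^*}:\d p\in H^\si\}\times H^\si$ to $H^\si$, with derivatives bounded on bounded sets. Hence the same is true of $N:\HH^\si\to H^\si$. The third is the Gagliardo--Nirenberg inequality, for real $\rho>0$ and integer $b\geq0$:
\begin{equation}\label{GN}
\|\d^bq\|_{L^{2/\theta}}\les\|q\|_{H^\rho}^\theta\|q\|_{L^\infty}^{1-\theta},\qquad b/\rho\le\theta\le1 .
\end{equation}

\subsection{Multilinear estimates}
Let $p\in L^{2^*}$ and $q$ be vector valued functions with $|p|,|q|\le2$, such that the entries of $\d p$ are among those of $q$. Unless stated otherwise, $(p,q)=(\d u,\d^2u)$. We write $\PP_n$ for the class of finite sums of monomials
\[
c(p)\,\d^{b_1}q\cdots\d^{b_r}q,\qquad r\ge1,\quad b_1+\dots+b_r\le n,
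\]
with $c$ smooth, and also for any member of this class. We put $\PP_{-1}=0$. Note that $\d c(p)\in\PP_0$, $\d\PP_n\subset\PP_{n+1}$ and $\PP_n\PP_m\subset\PP_{n+m}$.

\begin{lemma}\label{l:mono}
a) If $P\in\PP_n$, then $\|P\|_{L^2}\les\|q\|_{H^n}$.

b) If $q\in H^\infty$ and every monomial of $P\in\PP_{2k+3}$ has $r\ge2$, then
\[
\Big|\int P\,dx\Big|\les\|q\|_{H^{k+1}}\|q\|_{H^{k+2}}.
\]

c) If $\|q\|_{H^s}\le1$ and $P\in\PP_n$ with $n\le s$, then $\|Pv\|_{L^2}\les\|v\|_{H^n}$.

d) Let $\|q\|_{H^s}\le1$ and $\Phi=\mathrm{id}+\phi$, where $|\d\phi|\le\frac12$ and the entries of $\d\phi$ are among those of $p$. If $P\in\PP_0$, then $\|P\circ\Phi^{-1}\|_{H^\si}\les\|q\|_{H^\si}$ for $\si=s$ and for all integers $\si\ge0$.
\end{lemma}

\begin{proof}
a) The case $n=0$ is trivial. Otherwise use H\"older's inequality and \eqref{GN}, with $\rho=n$ and exponents $\theta_i\ge b_i/n$ of sum $1$.

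b) Integrate by parts until all $b_i\le k+2$. If some $b_i=k+2$, the remaining factors form an element of $\PP_{k+1}$, and a) applies. Otherwise use \eqref{GN} with $\rho=k+\frac32$ and exponents $\theta_i\in[b_i/\rho,1]$ of sum $2$.

c) For $n>0$, exponents $\theta_i\ge b_i/s$ of sum $n/s$ give $\|P\|_{L^{2s/n}}\les1$. Now use $H^n\subset L^{2s/(s-n)}$.

d) By the chain rule,
\[
\big(\d^k(f\circ\Phi^{-1})\big)\circ\Phi=c(p)\d^kf+\sum_{1\le b<k}\PP_{k-b-1}\d^bf .
\]
For $f=P$ this lies in $\PP_k$, which settles integer $\si$. By c), the same formula shows that $f\mapsto f\circ\Phi^{-1}$ is bounded on $H^k$ for integers $0\le k\le s+1$. By linear interpolation it is bounded on $H^s$.
\end{proof}

\subsection{Nonlinear interpolation}

\begin{lemma}\label{l:interp}
Let $\DD\subset H^\infty$ be stable under every $S_{\le j}$, and let $\rho\le0$. Suppose that $\TT:\DD\to C([0,T];H^\infty)$ satisfies
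\[
\|\TT f-\TT\tilde f\|_{L^\infty H^\rho}\les\|f-\tilde f\|_{H^\rho},\qquad
\|\TT f\|_{L^\infty H^k}\les_k\|f\|_{H^k}\quad(k\in\mathbb N).
\]
Then for each $\si>0$ the map $\TT$ extends continuously from the $H^\si$ closure of $\DD$ into $C([0,T];H^\si)$, and $\|\TT f\|_{L^\infty H^\si}\les\|f\|_{H^\si}$. The constant depends on $\DD$ and $T$ only through the constants above.
\end{lemma}

\begin{proof}
Fix an integer $k>\si$. Put $f_j=S_{\le j}f$ and
\[
c_j(f)=2^{j(\si-\rho)}\|f_{j+1}-f_j\|_{H^\rho}+2^{j(\si-k)}\big(\|f_j\|_{H^k}+\|f_{j+1}\|_{H^k}\big).
\]
These are seminorms, and $\|c(f)\|_{l^2}\les\|f\|_{H^\si}$. The two hypotheses give
\[
2^{i\si}\|S_i(\TT f_{j+1}-\TT f_j)\|_{L^\infty L^2}\les\min\big(2^{(i-j)(\si-\rho)},2^{(i-j)(\si-k)}\big)c_j(f).
\]
Since $\TT f_j\to\TT f$ in $L^\infty H^\rho$, summation over $j\ge n$ and Young's inequality yield
\begin{equation}\label{tail}
\|\TT f-\TT f_n\|_{L^\infty H^\si}\les\|(c_j(f))_{j\ge n}\|_{l^2}.
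\end{equation}
The case $n=0$ proves the bound, as $\|\TT f_0\|_{L^\infty H^k}\les\|f\|_{L^2}$.

Let $f^{(m)}\in\DD$ converge in $H^\si$. Then the right side of \eqref{tail} tends to zero as $n\to\infty$, uniformly in $m$. For fixed $n$, the sequence $\TT f^{(m)}_n$ is Cauchy in $L^\infty H^\rho$ and bounded in $L^\infty H^k$, hence Cauchy in $L^\infty H^\si$. So $\TT f^{(m)}$ is Cauchy in $L^\infty H^\si$.
\end{proof}

\section{Elliptic estimates for the initial data}\label{s:data}

\begin{prop}\label{p:data}
Under the hypotheses of Theorem~\ref{t:main}, after a rotation we have $F_0=(\Phi,u_0\circ\Phi)$, where $\Phi$ is an orientation preserving diffeomorphism of $\R^d$, $u_0\in\HH^s$ and $\|u_0\|_s\les\ep_0$.
\end{prop}

\begin{proof}
We drop the subscripts on $F_0,g_0,\bH_0$. By Sobolev embedding, $g-I$ is $O(\ep_0)$ in $L^{2^*}\cap L^\infty$, so $|\d F|\les1$. Moreover
\[
g^{\al\be}\d^2_{\al\be}F=f:=\bH+g^{\al\be}\Gamma^\ga_{\al\be}\d_\ga F,\qquad \|f\|_{L^2\cap L^\infty}\les\ep_0 .
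\]
Multiply $F-F(0)$ by a cutoff at scale $R$ and apply the Calder\'on--Zygmund inequality, absorbing the term with $g^{-1}-I$. This gives
\[
\|\d^2F\|_{L^{2d}(|x|<R)}\les\|f\|_{L^{2d}}+R^{-1/2}.
\]
Thus $q=\d^2F$ lies in $L^{2d}$ and solves $q=\RR(f-(g^{-1}-I)q)$. The operator $\RR(g^{-1}-I)$ is small on $L^{2d}$, and on $H^\si$ for $0\le\si\le s$. By the Neumann series, $\|q\|_{H^\si}\les\|f\|_{H^\si}$. On the other hand, splitting $\d F=S_0\d F+(1-S_0)\d F$ and using \eqref{prod},
\[
\|f\|_{H^\si}\les\ep_0(1+\|q\|_{H^{\si-1}}),\qquad1\le\si\le s.
\]
Starting from $\si=0$, we reach $\|q\|_{H^s}\les\ep_0$ in finitely many steps.

Hence there is a constant matrix $L$ such that $p=\d F-L$ is $O(\ep_0)$ in $L^{2^*}\cap L^\infty$. Since $g\to I$, the matrix $L$ is an isometry, and we rotate it to the standard inclusion. Then $F=(\Phi,U)$ with $\d\Phi-I$ uniformly small, so $\Phi$ is a diffeomorphism. Let $u_0=U\circ\Phi^{-1}$. Then $\d u_0\in L^{2^*}$ and $\d^2u_0=P\circ\Phi^{-1}$ with $P\in\PP_0$, and Lemma~\ref{l:mono}d) applies.
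\end{proof}

If $u$ solves \eqref{graph}, then $(\Phi,u(t)\circ\Phi)$ solves \eqref{smcf}. Theorem~\ref{t:main} is therefore reduced to Theorem~\ref{t:graph}.

\section{Energy estimates and the linearized problem}\label{s:energy}

In this section all time intervals are of the form $[0,T]$ with $T\le1$.

\subsection{The full equation}
We allow a constant coefficient viscosity, which will make the construction of solutions a semilinear problem:
\begin{equation}\label{visc}
\d_tu=N(u)-\kappa\Delta^2u,\qquad0\le\kappa\le1 .
\end{equation}

\begin{prop}\label{p:energy}
A regular solution of \eqref{visc} with $K(u)\le1$ satisfies $\|u(t)\|_k\les_k\|u(0)\|_k$ for all integers $k\ge0$, uniformly in $\kappa$.
\end{prop}

\begin{proof}
In components, the Christoffel symbols and the coefficients of the normal connection lie in $\PP_0$. Hence $\nab^l\La$ has components $\d^lq+\PP_{l-1}$. By Lemma~\ref{l:mono}a) and induction on $k$,
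\[
E_k(u):=\sum_{l\le k}\int|\nab^l\La|^2d\mu\approx\|u\|_k^2 .
\]
Lemmas~\ref{l:geom} and~\ref{l:mono}a) give $|E_k'(u)N(u)|\les\|u\|_k^2$.

For the viscous term, write the $l$-th density of $E_k$ as $G_l(\d u)[\d^lq,\d^lq]+\PP_l\PP_{l-1}$, where $G_l$ is a positive definite form. Differentiate in the direction $\Delta^2u$, and integrate by parts twice in the leading term:
\[
E_k'(u)\Delta^2u=2\sum_{l\le k}\int G_l(\d u)[\Delta\d^lq,\Delta\d^lq]\,dx+\int\PP_{2k+3}\,dx .
\]
Each monomial in the last integral has at least two factors. By Lemma~\ref{l:mono}b) and interpolation,
\[
E_k'(u)\Delta^2u\ge c\|u\|_{k+2}^2-C\|u\|_{k+1}\|u\|_{k+2}\ge-C'\|u\|_k^2 .
\]
So $\frac d{dt}E_k\le CE_k$, and Gr\"onwall's inequality concludes the proof.
\end{proof}

\subsection{The linearized equation}
We have $\int|\hat v|^2d\mu=\int v\cdot G(\d u)v\,dx$ for a smooth, symmetric, positive definite matrix $G$. When $K(u)\le2$, Lemma~\ref{l:geom} with $k=0$ states that
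\begin{equation}\label{lin0}
\Big|\int2v\cdot G(\d u)N'(u)v+v\cdot G'(\d u)[\d N(u)]v\,dx\Big|\les\|v\|_{L^2}^2 .
\end{equation}
By mollification, this holds for all $u\in\HH^s$ with $K(u)\le2$ and all $v\in H^{s+2}$. The next bound is needed only for the second estimate in Theorem~\ref{t:graph}(iv).

\begin{prop}\label{p:lin}
Let $u$ be a regular solution of \eqref{graph} with $K(u),\|u\|_s\le1$. If $v\in C^1([0,T];H^\infty)$ solves $\d_tv=N'(u)v+f$, then
\[
\|v\|_{L^\infty H^2}\les\|v(0)\|_{H^2}+\|f\|_{L^1H^2}.
\]
\end{prop}

\begin{proof}
The components of $\nab^l\hat v$ are $\d^lv+\sum_{b<l}\PP_{l-b-1}\d^bv$. Since $s>2$, Lemma~\ref{l:mono}c) shows that
\[
M:=\sum_{l\le2}\int|\nab^l\hat v|^2d\mu\approx\|v\|_{H^2}^2 .
\]
It also bounds the right side of Lemma~\ref{l:geom} by $CM$ for $k\le2$. Hence $\frac d{dt}M\les M+M^{1/2}\|f\|_{H^2}$.
\end{proof}

\subsection{The difference of two solutions}

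\begin{prop}\label{p:diff}
Let $u_\pm\in C([0,T];\HH^s)$ satisfy $\d_tu_\pm\in C([0,T];H^s)$ and
\[
K(u_\pm)\le2,\qquad\d_tu_\pm=N(u_\pm)+f_\pm,\qquad\|f_\pm(t)\|_{L^2\cap L^\infty}\le\delta\le1 .
\]
Then $\|u_+-u_-\|_{L^\infty L^2}\les\|(u_+-u_-)(0)\|_{L^2}+\delta$.
\end{prop}

\begin{proof}
Write $u_\pm=u\pm v$ and $N(u)=a(\d u)\d^2u$. We may assume $v(0)\in L^2$. The even and odd parts of $a(\d u+\d v)$ in $v$ are
\[
a_e=a(\d u)+O(|\d v|^2),\qquad a_o=a'(\d u)\d v+O(|\d v|^2).
\]
The odd part of $N(u+v)$ is $a_e\d^2v+a_o\d^2u$, and the even part is $a_e\d^2u+a_o\d^2v$. Since $K(u),K(v)\le2$, with $f=|f_+|+|f_-|$ we obtain
\begin{align*}
\d_tv&=N'(u)v+r,&|r|&\les|\d v|^2+f,\\
\d_tu&=N(u)+e,&|e|&\les|\d v|+f\les1 .
\end{align*}
Let $M=\int v\cdot G(\d u)v\,dx\approx\|v\|_{L^2}^2$. Its derivative is the integral in \eqref{lin0} plus
\[
\int2v\cdot G(\d u)r+v\cdot G'(\d u)[\d e]v\,dx .
\]
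Moving the derivative off $e$, we find
\[
\frac{dM}{dt}\les\int|v|^2+|v||r|+|e||v||\d v|\,dx\les\int|v|^2+|v||\d v|^2+|v|f\,dx .
\]
One more integration by parts gives $\int|\d v|^4\les\|\d^2v\|_{L^\infty}\int|v||\d v|^2$, whence $\|\d v\|_{L^4}^2\les\|v\|_{L^2}$. Therefore $\frac d{dt}M\les M+\delta^2$.
\end{proof}

\section{Well-posedness in the graph gauge}\label{s:lwp}

We now prove Theorem~\ref{t:graph}.

\subsection{Regular solutions on a short interval}\label{ss:short}
Let $u_0\in\HH^\infty$ with $K(u_0)\le\frac12$. We claim that \eqref{graph} has a regular solution with $K(u)\le1$, for a time which depends only on an upper bound for $\|u_0\|_{d+4}$.

Fix $\kappa>0$. The map $N$ loses two derivatives, while $e^{-\kappa t\Delta^2}$ gains three at the integrable cost $C_\kappa t^{-3/4}$. The contraction principle, applied to the Duhamel formula for $u-u_0$, gives a local solution $u^\kappa$ of \eqref{visc}. It is regular, and it continues as long as $\|u^\kappa-u_0\|_{H^{d+2}}$ stays bounded.

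While $K(u^\kappa)\le1$, Proposition~\ref{p:energy} bounds $\|\d_tu^\kappa\|_{H^{d+2}}$ in terms of $\|u_0\|_{d+4}$. Hence $u^\kappa$ exists and satisfies $K(u^\kappa)\le1$ on an interval of the required length, independent of $\kappa$. There $u^\kappa-u_0$ is bounded in every $H^k$. By Proposition~\ref{p:diff} it converges in $L^\infty L^2$ as $\kappa\to0$, and so in every $L^\infty H^k$. The limit proves the claim.

\subsection{A weak difference bound}
Let $u,\tilde u$ be regular solutions with $K\le1$, whose data have $\HH^s$ size at most $\ep_0$. Put $z=u_0-\tilde u_0$, which need not lie in $L^2$. We claim that
\begin{equation}\label{weak}
\|(u-\tilde u)(t)\|_{-2}\les\|z\|_{-2}.
\end{equation}
The time independent function $\ell=S_0z$ satisfies $\|\ell\|_s+\|z-\ell\|_{L^2}\les\|z\|_{-2}\les\ep_0$. The function $\tilde u+\ell$ solves \eqref{graph} with the source
\[
N(\tilde u)-N(\tilde u+\ell)=O\big(|\d^2\ell|+|\d\ell||\d^2\tilde u|\big).
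\]
This is $O(\|z\|_{-2})$ in $L^2\cap L^\infty$, because $\|\tilde u\|_0\les\ep_0$ by Proposition~\ref{p:energy}. Proposition~\ref{p:diff} gives $\|u-\tilde u-\ell\|_{L^\infty L^2}\les\|z\|_{-2}$, and \eqref{weak} follows.

\subsection{Existence, continuous dependence and higher regularity}
Let $\DD_n$ be the set of data with $\|u_0\|_s\le\ep_0$ and Fourier support in $|\xi|\le2^n$. Suppose that all of them have regular solutions with $K\le1$ on $[0,T]$; this is true for $T=0$. These solutions are unique by Proposition~\ref{p:diff}. By Proposition~\ref{p:energy} and \eqref{weak}, Lemma~\ref{l:interp} applies to $\Delta u_0\mapsto\Delta u$ with $\rho=-2$. Thus
\[
K(u(T))\les\|u(T)\|_s\les\ep_0,
\]
with constants independent of $n$ and $T$. For small $\ep_0$ we get $K(u(T))\le\frac12$. Proposition~\ref{p:energy} also gives $\|u(T)\|_{d+4}\le C_n$. By \S\ref{ss:short}, we may increase $T$ by an amount depending only on $n$. After finitely many steps we reach $T=1$.

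Now apply Lemma~\ref{l:interp} on $\DD=\bigcup_n\DD_n$. For every $\si\ge s$, the solution map extends continuously to all $u_0\in\HH^\si$ with $\|u_0\|_s\le\ep_0$, and the bound in (v) holds. As $N:\HH^s\to H^s$ is continuous, we can pass to the limit in the integral equation, which also fixes the additive constant in $u(t)$. This proves (i), (iii) and (v).

\subsection{Uniqueness and weak Lipschitz dependence}
Our solutions satisfy $K\le1$. Any other solution satisfies $K\le2$ near a time at which it agrees with ours. So Proposition~\ref{p:diff} gives (ii), as well as the first bound in (iv).

For the second bound we may assume, by (iii), that $u_0,\tilde u_0\in\DD$. Let $u^\tau$ be the solution with data $\tilde u_0+\tau z$ for $0\le\tau\le1$, and let $w=u^{\tau+1/n}-u^\tau$. In this paragraph $O(\cdot)$ may depend on the data, but not on $\tau$ or $n$. We have $\|w\|_{-2}=O(n^{-1})$ and $\|w\|_k=O(1)$ for all $k$, so $\|w\|_d=O(n^{-3/4})$. By Taylor's formula, $v=w-\ell/n$ solves
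\[
\d_tv=N'(u^\tau)v+n^{-1}N'(u^\tau)\ell+O_{H^2}(n^{-3/2}).
\]
Here $\|N'(u^\tau)\ell\|_{H^s}+\|z-\ell\|_{H^2}\les\|z\|_0$. Proposition~\ref{p:lin} yields
\[
\|w(t)\|_0\les n^{-1}\|z\|_0+O(n^{-3/2}).
\]
Sum over $\tau=0,\frac1n,\dots,\frac{n-1}n$ and let $n\to\infty$. This completes the proof of Theorems~\ref{t:graph} and~\ref{t:main}. \qed

\section{The harmonic/Coulomb gauge}\label{s:coulomb}

\subsection{The equations}
We first describe the system of \cite{HT1}. Take a solution $\d_tF=J\bH+V^\ga\d_\ga F$ of \eqref{smcf} and a unit normal field $\nu_1$. Put $\nu_2=J\nu_1$, $m=\nu_1+i\nu_2$ and
\[
\la=\La\cdot m,\quad\psi=\bH\cdot m,\quad h=g-I,\quad A_\al=\d_\al\nu_1\cdot\nu_2,\quad B=\d_t\nu_1\cdot\nu_2,\quad\nab^A=\nab+iA .
\]
The gauge conditions are
\begin{equation}\label{gauge}
g^{\al\be}\Gamma^\ga_{\al\be}=0,\qquad\nab^\al A_\al=0,\qquad h,V,A,B\in L^{2^*}.
\end{equation}
Under these conditions the last formula in \eqref{var} reads
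\begin{equation}\label{psi}
i\d_t\psi+g^{\al\be}\d^2_{\al\be}\psi+i(2A-V)^\al\d_\al\psi=(B+A_\al A^\al-V_\al A^\al)\psi-i\la^{\al\be}\Im(\psi\bar\la_{\al\be}).
\end{equation}
The Codazzi, Gauss and Ricci equations, together with the formula for $\d_tg$, give
\begin{gather}
\nab^A_\al\la_{\be\ga}=\nab^A_\be\la_{\al\ga},\qquad\nab^{A,\al}\la_{\al\be}=\nab^A_\be\psi,\qquad
\operatorname{Ric}_{\al\be}=\Re(\la_{\al\be}\bar\psi-\la_{\al\ga}\bar\la^\ga_\be),\label{st1}\\
\d_\al A_\be-\d_\be A_\al=\Im(\la_\al^\ga\bar\la_{\be\ga}),\label{st2}\\
\begin{aligned}
\d_tg_{\al\be}&=\nab_\al V_\be+\nab_\be V_\al+2\Im(\psi\bar\la_{\al\be}),\\
\d_tA_\al&=\d_\al B+\Re(\la_\al^\ga\overline{\nab^A_\ga\psi})-\Im(\la_\al^\ga\bar\la_{\ga\be})V^\be .
\end{aligned}\label{st3}
\end{gather}
The \emph{elliptic system} for $\SS=(\la,h,V,A,B)$ consists of \eqref{st1}, with $\operatorname{Ric}$ written in harmonic coordinates, the divergence of \eqref{st2}, and the time derivatives of the two equations in \eqref{gauge}, evaluated by \eqref{st3}. We only use its shape:
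\begin{equation}\label{ell}
(\operatorname{div}\la-\d\psi,\ \operatorname{curl}\la)=R_1,\qquad\Delta h=R_0,\qquad\Delta(V,A)=R_1,\qquad\Delta B=R_2 .
\end{equation}
Here $R_n$ is a sum of products of two or more factors from the list
\begin{equation}\label{list}
\psi,\ \bar\psi,\ \la,\ \bar\la,\ \d h,\ \d^2h,\ \d V,\ \d A;\qquad h,\ g^{-1}-I,\ V,\ A,\ B,
\end{equation}
with at most $n$ further derivatives distributed among them. Each product has a factor which is differentiated or lies in the first group, and $R_0$ does not involve $V,A,B$.

The \emph{constraints} are \eqref{gauge}, \eqref{st2}, the full Gauss equation, the symmetry of $\la$, and $\psi=g^{\al\be}\la_{\al\be}$. We set
\begin{equation}\label{Snorm}
\|\SS\|_{\mathsf H^\si}=\|\la\|_{H^\si}+\||D|h\|_{H^{\si+1}}+\||D|(V,A)\|_{H^\si}+\||D|B\|_{H^{\si-1}}.
\end{equation}

\begin{thm}\label{t:gauge}
For small $\psi\in H^s$, the elliptic system has a unique small solution $\SS(\psi)\in\mathsf H^s$. It satisfies the constraints, and $\|\SS(\psi)\|_{\mathsf H^s}\les\|\psi\|_{H^s}$.

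For small $\psi_0\in H^s$, equation \eqref{psi} with $\SS=\SS(\psi)$ has a unique solution in $C([0,1];H^s)$, which is the mean curvature of a solution of \eqref{smcf}. It depends on $\psi_0$ continuously in $H^s$ and in a Lipschitz fashion in $L^2$. Moreover $\|\psi\|_{L^\infty H^\si}\les_\si\|\psi_0\|_{H^\si}$ for all $\si\ge s$.
\end{thm}

\subsection{The change of gauge at fixed time}
In the next lemma we identify $u$, modulo constants, with $\d^2u$.

\begin{lemma}\label{l:change}
Near zero in $H^s$ there are mutually inverse maps $\psi\mapsto\d^2u$ and $\d^2u\mapsto\psi$, such that $\psi$ is the mean curvature of the graph of $u$ in harmonic coordinates and a Coulomb frame. Both maps are Lipschitz in $L^2$, and obey linear bounds in $H^s$ and in every $H^k$, $k\in\mathbb N$.
\end{lemma}

\begin{proof}
Let $m_*$ be the frame whose first vector is $e_{d+1}^\perp/|e_{d+1}^\perp|$. Its connection has the form $a=c(\d F)\d^2F$. Here $c$ vanishes at the horizontal plane, where the variation of $e_{d+1}^\perp$ is tangential. The frame $m=e^{i\theta}m_*$ is Coulomb exactly when
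\begin{equation}\label{theta}
\d_\al\big(\sqrt{\det g}\,g^{\al\be}(\d_\be\theta-a_\be)\big)=0 .
\end{equation}
We solve two problems, writing $\Phi=\mathrm{id}+\phi$ in each.

(I) Given $f=\psi$, find $F=(\Phi,U)$ and $\theta$ satisfying \eqref{theta} and $g^{\al\be}\d^2_{\al\be}F=\Re(\psi\bar m)$. The tangential part of this equation says that the coordinates are harmonic, and the normal part says that $\bH\cdot m=\psi$. The output is $\d^2u$, where $u=U\circ\Phi^{-1}$. Put $p=(\d\phi,\d U,\theta)$.

(II) Given $f=\d^2u$, find $\Phi$ and $\theta$ on the graph of $u$ satisfying \eqref{theta} and $\Delta_g\Phi=0$. The output is $\psi=(\bH\cdot m)\circ\Phi^{-1}$. Put $p=(\d\phi,\d u,\theta)$.

In both cases let $q=(f,\d p)$. After inverting the flat Laplacian, the equations take the form
\begin{equation}\label{fix}
\d p=\RR\big(c_1(p)f+c_2(p)\d p\big),\qquad c_2(0)=0 .
\end{equation}
Among them is $\Delta\phi=c_3(p)q$ with $c_3(0)=0$. The output is $P\circ\Phi^{-1}$ with $P=c_4(p)q$.

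By Moser's estimate, \eqref{fix} is a contraction. It has a unique solution $p\in L^{2^*}$ with $\d p$ small in $H^s$, and $\|q\|_{H^s}\les\|f\|_{H^s}$. The map $f\mapsto q$ is smooth on $H^s$ and commutes with translations, so it is also smooth on $H^\infty$. Applying $\d^k$ to \eqref{fix} gives
\[
\d^{k+1}p=\RR\big(c_1\d^kf+c_2\d^{k+1}p+\PP_{k-1}\big).
\]
Since $c_2(p)$ is uniformly small, induction yields $\|q\|_{H^k}\les_k\|f\|_{H^k}$. Lemma~\ref{l:mono}d) now gives the linear bounds.

For differences, $\|\delta p\,q\|_{L^2}\les\|\d\delta p\|_{L^2}\|q\|_{L^d}$ implies $\|\delta q\|_{L^2}+\|\delta P\|_{L^2}\les\|\delta f\|_{L^2}$. Next,
\begin{equation}\label{phi}
\|\d\delta\phi\|_{L^2}\les\|\Delta\delta\phi\|_{L^{2d/(d+2)}}\les\|p\|_{L^d}\|\delta q\|_{L^2}+\|\delta p\|_{L^{2^*}}\|q\|_{L^{d/2}}\les\|\delta f\|_{L^2}.
\end{equation}
In particular $\d\phi\in L^2$, and we fix the free constant in $\phi$ by requiring $\phi\in L^{2^*}$. Differentiating along the segment from $\Phi$ to $\tilde\Phi$, we obtain
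\[
\|P\circ\Phi^{-1}-P\circ\tilde\Phi^{-1}\|_{L^2}\les\|\d P\|_{L^d}\|\delta\phi\|_{L^{2^*}}\les\|\delta f\|_{L^2}.
\]
This proves the Lipschitz bound.

Finally, the change of variables $\Phi$ turns a solution of either problem into a solution of the other. The latter is small by Lemma~\ref{l:mono}d), and has the required normalization. By uniqueness, the two maps are inverse to each other.
\end{proof}

\subsection{The elliptic system}

\begin{lemma}\label{l:ell}
Two solutions of \eqref{ell} which are small in $H^s\times\mathsf H^s$ satisfy
\[
\|\delta\SS\|_{\mathsf H^\si}\les\|\delta\psi\|_{H^\si},\qquad\si\in\{s-2,s\}.
\]
\end{lemma}

\begin{proof}
Let $\ep$ bound the size of the solutions. From each undifferentiated factor in the second group of \eqref{list}, split off its $S_0$ part. This part is band limited and lies in $L^{2^*}\subset L^d+L^2$, hence in $L^d\cap L^\infty$ by Bernstein's inequality. Everything else in \eqref{list} lies in $H^s$, with differences in $H^\si$. As $n+s-\si\le4<2s$, repeated use of \eqref{prod} gives
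\[
\|\delta R_n\|_{H^{\si-n}}\les\ep\big(\|\delta\psi\|_{H^\si}+\|\delta\SS\|_{\mathsf H^\si}\big).
\]
The same bound holds for $\|S_0\delta R_n\|_{\dot H^{-1}}$. Indeed, each term is either in $H^a\cdot H^b$ with $a+b>0$, or the product of an $H^a$ function and a band limited $L^d$ function. Its $S_0$ part is then in $L^1$ or in $L^{2d/(d+2)}$, and so in $\dot H^{-1}$. It remains to invert the constant coefficient operators in \eqref{ell} and absorb $\delta\SS$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gauge}}
Let $\UU(t)$ be the flow of Theorem~\ref{t:graph}, conjugated by the maps of Lemma~\ref{l:change}. It is a local semigroup near zero in $H^s$. It is Lipschitz in $L^2$ and obeys linear bounds in each $H^k$. Lemma~\ref{l:interp} with $\rho=0$ gives continuity and the linear bound in $C([0,1];H^\si)$ for all $\si\ge s$.

\emph{Existence.} Let $\psi_0\in H^\infty$ be small in $H^s$. Problem (II) provides coordinates and a frame for the corresponding regular solution $u$. They depend smoothly on $t$, with $\phi$ and $\theta$ taking values in $\{w\in L^{2^*}:\d w\in H^\infty\}$. In the new coordinates, $V$ is the tangential part of $(0,\d_tu)$ minus $\d_t\phi$, and $B=c(\d u)\d\d_tu-\d_t\theta-A\cdot\d_t\phi$, where functions on the graph are composed with $\Phi^{-1}$. So \eqref{gauge} holds, and $\SS,\d_t\SS$ lie in every $\mathsf H^k$. Since these quantities come from a smooth solution of \eqref{smcf}, they satisfy \eqref{psi}, the elliptic system and the constraints.

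If we replace $\psi_0$ by $\tau\psi_0$, then all of them depend continuously on $\tau\in[0,1]$ and vanish at $\tau=0$. Lemma~\ref{l:ell} and continuity in $\tau$ give $\|\SS\|_{\mathsf H^s}\les\|\psi\|_{H^s}$. Taking $t=0$, we have constructed $\SS(\psi)$ for smooth $\psi$. By Lemma~\ref{l:ell} it is unique, and it extends in a Lipschitz fashion to all small $\psi\in H^s$. The equations and constraints pass to the limit, so $\UU(t)\psi_0$ solves \eqref{psi} for all small $\psi_0\in H^s$.

\emph{Uniqueness.} We use the standard argument for Lipschitz semigroups; compare \cite[Chapter 2]{Br}. Equation \eqref{psi} has the form $\d_t\psi=\mathcal X(\psi)$, with $\mathcal X$ continuous from a ball of $H^s$ to $L^2$. If $\psi$ is any small solution, then $r\mapsto\psi(\tau+r)$ and $r\mapsto\UU(r)\psi(\tau)$ are $C^1$ curves in $L^2$, tangent at $r=0$. Hence
\[
\|\UU(t-\tau-r)\psi(\tau+r)-\UU(t-\tau)\psi(\tau)\|_{L^2}\les\|\psi(\tau+r)-\UU(r)\psi(\tau)\|_{L^2}=o(r).
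\]
The continuous curve $\tau\mapsto\UU(t-\tau)\psi(\tau)$ thus has zero right derivative, and $\psi(t)=\UU(t)\psi_0$. Since this gives $\|\psi(t)\|_{H^s}\les\|\psi_0\|_{H^s}$, continuity in $t$ removes the smallness assumption on $\psi$. \qed

\section{Local energy decay}\label{s:LE}

It remains to recover the space-time bounds of \cite{HT1}. The spaces and the multiplier method come from \cite{MMT,HT1}; here they are applied only to known solutions.

Let $\QQ_j$ be a partition of $\R^d$ into cubes of side $2^j$, with an adapted smooth partition of unity $\chi_Q$. For a norm $W$ on $[0,1]\times\R^d$, the norm of $f$ in $l^p_jW$ is the $l^p$ norm of $(\|\chi_Qf\|_W)_{Q\in\QQ_j}$. Define
\begin{gather*}
\|f\|_X=\sup_{l\ge0,\,Q\in\QQ_l}2^{-l/2}\|f\|_{L^2([0,1]\times Q)},\qquad
\|f\|_{Z_p^\si}^2=\sum_{j\ge0}2^{2j\si}\|S_jf\|^2_{l^p_jL^\infty L^2},\\
Z^\si=Z^\si_2,\qquad\|f\|_{l^2X^s}^2=\|f\|_{Z^s}^2+\sum_{j\ge0}2^{(2s+1)j}\|S_jf\|^2_{l^2_jX}.
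\end{gather*}
Up to constants these norms are translation invariant, so convolutions with $L^1$ kernels are bounded on them. Let $\mathsf Z^s$ be the norm \eqref{Snorm} with $\si=s$ and $Z$ in place of $H$. Denoting the homogeneous dyadic blocks by $\dot S_j$, and fixing $0<\delta<1$, put
\[
y_j=\|\dot S_jh\|_{l^1_{|j|}L^\infty L^2},\qquad
\|h\|_Y^2=\sum_{j\le0}2^{2j(d/2-1-\delta)}y_j^2+\sum_{j>0}2^{2j(s+2)}y_j^2 .
\]
This dominates the atomic norm $Y^{d/2-1-\delta,s+2}$ of \cite{HT1}, as one sees by using a single atom at each frequency. The next estimate therefore contains the $l^2\mathbf X^s\times\boldsymbol{\mathcal E}^s$ bound of that paper.

\begin{thm}\label{t:LE}
The solutions in Theorem~\ref{t:gauge} satisfy
\[
\|\psi\|_{l^2X^s}+\|\SS\|_{\mathsf Z^s}+\|h\|_Y+\|\d_t\psi\|_{L^\infty H^{s-2}}+\|\d_t\SS\|_{L^\infty\mathsf H^{s-2}}\les\ep:=\|\psi_0\|_{H^s}.
\]
\end{thm}

\begin{proof}
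The time derivative bounds follow from \eqref{psi} and Lemma~\ref{l:ell}. For the others, Fatou's lemma allows us to assume $\psi_0\in H^\infty$. Put $\NN=\ep+\|\psi\|_{l^2X^s}+\|\SS\|_{\mathsf Z^s}$.

\medskip
\emph{Step 1. Low frequencies.} Sobolev embedding in time gives
\[
\|f\|_{l^2_jX}\les\|f\|_{l^2_jL^\infty L^2}\les\|f\|_{L^2L^2}+\|\d_tf\|_{L^2L^2}.
\]
So any bounded range of $j$ contributes $O(\ep)$ to $\NN$. Also, $\NN$ is finite and varies continuously along the data $\tau\psi_0$. We may therefore assume that $\NN$ is small, and it suffices to show $\NN+\|h\|_Y\les\ep+\NN^2$.

In problem (II) we have $h\circ\Phi=O(|\d\phi|+|\d u|^2)$, so $\|h\|_{L^\infty L^2}\les\ep$ by \eqref{phi}. By \eqref{st3}, also $\|\d_th\|_{L^\infty L^2}\les\ep$. Hence $\|h\|_{Z^{s+2}}\les\NN$.

\medskip
\emph{Step 2. The elliptic variables.} For $k\le k'$ and $p\in\{1,2\}$ we have
\[
\|S_j(S_kf\,S_{k'}f')\|_{l^p_jL^\infty L^2}\les2^{\frac{kd}2+(k'-j)d(\frac1p-\frac12)}\|S_kf\|_{l^2_kL^\infty L^2}\|S_{k'}f'\|_{l^2_{k'}L^\infty L^2}.
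\]
If $j=k'+O(1)$, this follows from Bernstein's inequality for $S_kf$. Otherwise $j<k'$ and $k=k'+O(1)$. Then we apply Bernstein's inequality from $L^1$ to $L^2$ to the product, and pass from cubes of side $2^j$ to cubes of side $2^{k'}$ at the cost $2^{(k'-j)d/p}$. Summation gives
\[
Z^a\cdot Z^b\subset Z^{a+b-s}\quad(a,b\le s<a+b),\qquad Z^s\cdot Z^s\subset Z_1^s .
\]
All factors in \eqref{list} are $O(\NN)$ in $Z^s$, apart from $S_0(V,A,B)$. The latter are band limited and $O(\ep)$ in $L^\infty$, so they multiply each $Z^\si$. Thus
\[
\|R_n\|_{Z^{s-n}}+\|\Delta h\|_{Z_1^s}\les\NN^2 .
\]
By \eqref{ell} and Step 1, $\|\SS\|_{\mathsf Z^s}\les\ep+\|\psi\|_{Z^s}+\NN^2$.

The kernel of $\dot S_j\Delta^{-1}$ has size $2^{j(d-2)}$ and decays rapidly on the scale $2^{-j}$. So the bound on $\Delta h$ yields
\[
y_j\les2^{j(d/2-2)}\NN^2\quad(j\le0),\qquad\|(2^{j(s+2)}y_j)_{j>0}\|_{l^2}\les\NN^2 .
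\]
Hence $\|h\|_Y\les\NN^2$. Summing over cubes of side $2^{|j|}$ and using Bernstein's inequality, we also get, for any $w$,
\begin{equation}\label{weight}
\iint(|h|+|\d h|)|w|^2\les\sum_{j\in\mathbb Z}(1+2^j)2^{|j|+jd/2}y_j\|w\|_X^2\les\NN^2\|w\|_X^2 .
\end{equation}
The sum converges because $d>3$ and $s>d/2$.

\medskip
\emph{Step 3. Localization.} Let $j\ge5$, $h^\sharp=g^{-1}-I$ and $b^\al=(2A-V)^\al$. Then $h^\sharp$ is bounded in $H^{s+2}\subset C^2$, and $b$ is real with $\d b$ bounded in $H^s$. At each time,
\begin{equation}\label{comm}
\sum_{j\ge5}2^{2js}\Big(\|[S_j,b]\d\psi\|_{L^2}^2+\|[S_j,h^\sharp]\d^2\psi-2^j\d h^\sharp\cdot T_j\psi\|_{L^2}^2\Big)\les\ep^2,
\end{equation}
where the $T_j$ are multipliers at frequency $2^j$ with kernels bounded in $L^1$.

To see this, split $h^\sharp$ at frequency $2^{j-3}$. For the low part, a first order Taylor expansion in the kernel of the commutator produces the $T_j$ term, with remainder $O(\sum_{|i-j|\le2}\|S_i\psi\|_{L^2})$. The high part is $O(2^{-2j})$ and its gradient is $O(2^{-j})$, so the terms in which it stands outside $S_j$ obey the same bound. The remaining term is $O(\sum_{k\ge j-3}2^{2k}\|S_kh^\sharp\|_{L^2}\|\psi\|_{L^\infty})$. The argument for $b$ is the same, with an expansion of order zero.

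For $Q\in\QQ_j$ put $v=\chi_QS_j\psi$ and $w=|v|+2^{-j}|\d v|+|\chi_QT_j\psi|$. The right side of \eqref{psi} is $O(\ep)$ in $H^s$, and $\d^n\chi_Q=O(2^{-nj})$. So \eqref{comm} gives
\[
i\d_tv+\d_\al(g^{\al\be}\d_\be v)+ib\cdot\d v=f,\qquad|f|\les f_0+2^j|\d h|w,
\]
where, uniformly in $t$,
\begin{equation}\label{sums}
\sum_{j,Q}2^{2js}\big(\|f_0(t)\|_{L^2}^2+\|w(t)\|_{L^2}^2\big)\les\ep^2,\qquad\sum_{j,Q}2^{(2s+1)j}\|w\|_X^2\les\NN^2 .
\end{equation}

\medskip
\emph{Step 4. Mass and momentum.} The mass identity gives $\frac d{dt}\|v\|_{L^2}^2\les\int|v|^2+|v||f|$. Fix an index $\al$, not summed, and let $\omega=\arctan(2^{-l}(x_\al-a))$ with $l\ge0$ and $a\in\R$. Integration by parts yields
\begin{align*}
\frac d{dt}\int\omega\Im(\bar v\d_\al v)={}&\int2\omega'g^{\al\be}\Re(\d_\al v\,\d_\be\bar v)-\omega\,\d_\al g^{\be\ga}\d_\be v\,\d_\ga\bar v\\
&+O\Big(\int(|v|+|f|)(|v|+|\d v|)\Big).
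\end{align*}
The contribution of $b$ belongs to the error because
\[
2\Im(\d_\al v\,\d_\be\bar v)=\d_\al\Im(v\d_\be\bar v)-\d_\be\Im(v\d_\al\bar v).
\]
We have $\omega'>0$, and $\omega'\gtrsim2^{-l}$ where $|x_\al-a|\le2^l$. Integrate in time and take the supremum over $\al,a,l$:
\[
\|v\|_{L^\infty L^2}^2+2^{-j}\|\d v\|_X^2\les\|w(0)\|_{L^2}^2+\|w(1)\|_{L^2}^2+\iint w^2+f_0^2+2^j(|h|+|\d h|)w^2 .
\]
Multiply by $2^{2js}$ and sum over $Q$ and $j$, using \eqref{weight} and \eqref{sums}. The difference $\d v-\chi_Q\d S_j\psi$ contributes $O(\ep^2)$, and $2^j\|S_j\psi\|_{l^2_jX}\les\|\d S_j\psi\|_{l^2_jX}$. We conclude that $\|\psi\|_{l^2X^s}^2\les\ep^2+\NN^4$. Together with Step 2, this finishes the proof.
\end{proof}

\end{document}
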